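\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\eps}{\varepsilon}
\newcommand{\vphi}{\varphi}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\Vol}{\mathrm{Vol}}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\step}[1]{\medskip\noindent\underline{\scshape Step #1}.}

\begin{document}

\title{On the Inner Radius of a Typical Nodal Domain}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $M$ be a closed manifold of dimension $n\geq3$. We construct a smooth metric on $M$ with a sequence of eigenfunctions which have at least $c\lambda^{n/2}$ nodal domains, almost all of them, by number and by volume, of inner radius $o(1/\sqrt\lambda)$. This is impossible for an analytic metric. For the same metric, almost all nodal domains can be given any prescribed shape. The proof combines the complex waves used in the recent counterexamples to Yau's conjecture with a multiscale construction which frees almost all of $M$ for prescribing the eigenfunction at the scale of the wavelength.
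\end{abstract}

\section{Introduction and Main Results}

Let $(M,g)$ be a closed connected Riemannian manifold of dimension $n$, and let $\Delta\vphi+\lambda\vphi=0$, where $\Delta=\Div\nabla$. The components of $\{\vphi\neq0\}$ are the \emph{nodal domains} of $\vphi$. Their inner radius is at most $C/\sqrt\lambda$, and on surfaces it is at least $c/\sqrt\lambda$ \cite{M1}. For $n\geq3$ the lower bound can fail: Charron \cite{Ch} found eigenfunctions on flat tori, each having a nodal domain of inner radius $o(1/\sqrt\lambda)$.

It is natural to expect that such domains are rare, and that the two-dimensional theorem survives for typical nodal domains. We show that this is false.

\begin{theorem}\label{thm:thin}
Every closed connected manifold $M$ of dimension $n\geq3$ carries a smooth metric with eigenfunctions $\vphi_j$, $\lambda_j\to\infty$, such that for some $\eps_j\to0$:
\begin{itemize}
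\item[(i)] $\vphi_j$ has at least $c_n\Vol(M)\lambda_j^{n/2}$ nodal domains;
\item[(ii)] those of inner radius at least $\eps_j/\sqrt{\lambda_j}$ form a proportion at most $\eps_j$ of them, and have total volume at most $\eps_j$.
\end{itemize}
\end{theorem}

By Courant's theorem and Weyl's law, the order of growth in (i) is the largest possible.

In fact, the shape of a typical nodal domain is arbitrary. A \emph{cell} is a bounded domain $D\subset\RR^n$ with smooth connected boundary, scaled so that its first Dirichlet eigenvalue $\lambda_1(D)$ is $1$. A $\lambda$-nodal domain $U$ is an \emph{$\eps$-copy} of $D$ if there is a diffeomorphism $f:\overline D\to\overline U$ with
$$(1+\eps)^{-1}g_{\RR^n}<\lambda f^*g<(1+\eps)g_{\RR^n}.$$
The volume and the inner radius of $U$ are then nearly those of $D/\sqrt\lambda$.

\begin{theorem}\label{thm:shape}
The metric in Theorem~\ref{thm:thin} can be chosen with the following property. For every cell $D$ there are eigenfunctions $\vphi_j$, $\lambda_j\to\infty$, and $\eps_j\to0$, such that $\vphi_j$ has at least $c(D)\Vol(M)\lambda_j^{n/2}$ nodal domains, and a proportion at least $1-\eps_j$ of them are $\eps_j$-copies of $D$.
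\end{theorem}

Both theorems are deduced in \S\ref{sec:cells} from the next one. A \emph{pattern} of size $\Lambda$ is a finite family of cells whose closures are disjoint and lie in $(0,\Lambda)^n$.

\begin{theorem}\label{thm:pattern}
Every closed connected manifold $M$ of dimension $n\geq3$ carries a smooth metric with the following property. For every pattern of size $\Lambda$ and every $\eps>0$ there are eigenfunctions with arbitrarily large $\lambda$ whose nodal domains include, for each cell of the pattern, more than
$$(1-\eps)\Vol(M)\lambda^{n/2}/\Lambda^n$$
$\eps$-copies of that cell, all these domains being distinct.
\end{theorem}

The metric is specially constructed, and we obtain no rate for $\eps_j$.

\subsection{Analytic Metrics}
Theorem~\ref{thm:thin} has no analytic counterpart. If $g$ is real analytic, the $\eps/\sqrt\lambda$-neighborhood of the nodal set has volume at most $C\eps$ for small $\eps$, by Jakobson and Mangoubi \cite[Theorem~1.2]{JM}. Nodal domains of inner radius less than $\eps/\sqrt\lambda$ lie in this neighborhood. On any closed manifold, the Faber--Krahn inequality gives
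\begin{equation}\label{eq:FK}
\Vol(U)\geq c\lambda^{-n/2}
\end{equation}
for every nodal domain $U$. So in the analytic case these thin domains have total volume at most $C\eps$, and there are at most $C\eps\lambda^{n/2}$ of them.

\subsection{Smooth Metrics}
Put $k=\sqrt\lambda$. In \S\ref{sec:height} we build a height function $\Psi$ which satisfies a convexity condition at every point outside a thin collar. Almost all of $M$ is covered by basins of diameter $O(1/k)$, in which $k\Psi$ drops by a power of $k$. In \S\ref{sec:eigen} we realize $e^{k\Psi}$ as the size of an approximate eigenfunction. In each basin we add a solution with the prescribed nodal domains, at a level which is far above the bottom of the basin and far below its rim. It then dominates inside, and can be cut off at the rim with a negligible error. A small change of the metric removes all the errors.

\subsection{A Short Background}
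Polynomial lower bounds for the inner radius in dimensions $n\geq3$ were proved by Mangoubi \cite{M1,M2}. Charron and Mangoubi \cite{CM} reduced the loss to a power of $\log\lambda$. The best bounds in the literature are Charron's \cite{Ch}: $c(\lambda\log\log\lambda)^{-1/2}$ for $n=3$, and $c\lambda^{-1/2}(\log\lambda)^{-(n-3)/2}$ for $n\geq4$. Prescribing nodal domains inside one ball of radius $O(1/k)$ goes back to Enciso and Peralta-Salas \cite{EP} and Canzani and Sarnak \cite{CS}.

Our method owes much to the smooth counterexamples to Yau's upper bound for the nodal measure, due to OpenAI \cite{OA2,OA3} and developed by Xu, Yau and Zhang \cite{XYZ}. From \cite{OA2} we take the convexity condition, the idea of increasing the gradient by corrugations, the random sum of waves, the correction of the metric and the passage to a single metric. Supporting a Lipschitz height from below appears in \cite{XYZ}. We include the proofs in the form we need. Those papers estimate the nodal measure through the mean gradient of the height. The new ingredients here are a refinement which continues at almost every point down to the wavelength, and the basins, which give control of the nodal domains themselves.

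\section{The Height Function}\label{sec:height}

Let $\psi$ be smooth near a point where $P=|\nabla\psi|\neq0$, and put $\nu=\nabla\psi/P$. The \emph{margin} of $\psi$ at this point is
$$\mu_\psi=\max_{e\perp\nu,\ |e|=1}\frac{P^2\,\nabla^2\psi(\nu,\nu)+(1+P^2)\,\nabla^2\psi(e,e)}{1+2P^2}\,.$$

\subsection{The Background Metric}
Embed $\Sigma=S^1\times S^{n-2}$ in a ball of $M$, with a collar $\{|t|\leq3\}$. Let $\theta$ be the angle on $S^1$. Let $b(t)$ be smooth, even and nonincreasing in $|t|$, with $b=2-t^2$ for $|t|\leq1$ and $b=0$ for $|t|\geq2$. On the collar put
$$g_0=dt^2+f(t)^2d\theta^2+g_{S^{n-2}},\qquad f=e^{Kb},$$
and extend $g_0$ to $M$ independently of the constant $K$.

Let $F_1$ be smooth, equal to $-t^2$ on the collar, and a Morse function without local maxima outside it. It exists because each component of the complement has nonempty boundary. We cover its critical points by a second function, as in \cite{Bu}. Let $\Theta$ be a diffeomorphism, supported near the critical points outside the collar, which near each of them is a short translation in a positive direction of the Hessian. Put $F_2=F_1\circ\Theta-c$. For a generic small $c>0$ the set $\{F_1=F_2\}$ is null, and $F_i$ has no critical points on $X_i\setminus\Sigma$, where $X_i=\{F_i=\max(F_1,F_2)\}$.

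Put $\Phi_i=Ae^{\tau F_i}$. We claim that, for suitable constants,
\begin{equation}\label{eq:strict}
\mu_{\Phi_i}>0\quad\text{on }X_i\setminus\Sigma,\qquad i=1,2.
\end{equation}
Outside the collar, $\mu_{\Phi_i}\geq\tau\Phi_i(\tau|\nabla F_i|^2/3-|\nabla^2F_i|)$ provided $|\nabla\Phi_i|\geq1$. So we take $\tau\geq1$ large, and then $A$ large. In the collar only $\Phi_1$ matters. With $e$ in the $\theta$ direction, the numerator of the margin is $\Phi_1'^2\Phi_1''+(1+\Phi_1'^2)Kb'\Phi_1'$. This is positive for $|t|\geq1$, and at least $4\tau t^2\Phi_1(K-2\tau^2A^2)$ for $|t|\leq1$. We take $K=8\tau^2A^2$.

Let $\cG$ be the class of smooth metrics which equal $g_0$ near $\Sigma$ and satisfy \eqref{eq:strict}. It is preserved by small perturbations which vanish on a fixed neighborhood of $\Sigma$.

Until \S\ref{sec:limit} we fix $g\in\cG$, $\eps>0$, and finitely many relatively compact charts covering $M$. Choose $\delta\leq1/2$ so that $g=g_0$ on $\{|t|\leq2\delta\}$ and this set has volume less than $\eps/2$. For $|t|\leq 1$ put
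$$S(t)=\int_0^{|t|}\sqrt{e^{2Ks^2}-1}\,ds\ \geq\ 2A\tau t^2 .$$
Put $\Phi=\max(\Phi_1,\Phi_2)-A-A\tau\delta^2/2$. Since $\Phi_1-A\geq-A\tau t^2$ in the collar, there is $\delta_1>0$ with
\begin{equation}\label{eq:cross}
\Phi>-S\ \text{ for }\delta\leq|t|\leq2\delta,\qquad \Phi<-S\ \text{ for }|t|\leq3\delta_1 .
\end{equation}
Let $M'=M\setminus\{|t|<3\delta_1\}$. The rest of this section proves the following.

\begin{proposition}\label{prop:height}
Given $L_0$, there are $\gamma,C>0$ such that for all large $k$ there exist a function $\Psi\geq\Phi$ on $M$ and at most $Ck^n$ open sets $\cO$, called \emph{basins}, each with a \emph{level} $p(\cO)\in\RR$, as follows. The function $\Psi$ is $k^2$-Lipschitz and equals $\Phi$ on $\{|t|\leq2\delta\}$. The basins miss this set and have diameter at most $C/k$. Moreover:
\begin{itemize}
\item[(a)] For each $x\in M'$ there are $\ell\in[k^{-2},1]$ and a smooth $\psi\leq\Psi$ on $B(x,\ell)$ with $\psi(x)=\Psi(x)$, such that, with $P=|\nabla\psi(x)|$ and $N=kP\ell$,
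\begin{gather*}
C^{-1}\leq P\leq k^2,\qquad N\geq k^\gamma,\qquad \mu_\psi(x)\geq N^{-1/10}P/\ell,\\
|\nabla^j\psi|\leq CP\ell^{1-j}\quad\text{on }B(x,\ell),\quad j=2,3.
\end{gather*}
\item[(b)] $\Psi\geq p(\cO)+k^{\gamma-1}$ within distance $1/(Ck)$ of $\partial\cO$. The levels of two intersecting basins differ by at least $k^{\gamma-1}$.
\item[(c)] $M$ is covered, up to volume $\eps$, by non-overlapping coordinate cubes of side at least $L_0/k$, called \emph{windows}. Each window lies in a basin $\cO$, meets no higher basin, and satisfies $\Psi\leq p(\cO)-k^{\gamma-1}$.
\end{itemize}
\end{proposition}

We start from $\Psi=\Phi$ and raise it successively inside cubes.

\subsection{Refining a Block}
In this subsection, constants depend only on $g$ and the charts.

\begin{definition}
A \emph{block of type $T$} is a coordinate cube $Q$ of side $\ell$, together with a smooth function $\psi$ on the tripled cube $3Q$ and numbers $P>0$, $h\geq1$, such that $T^{-1}\leq h\ell\leq1$ and
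\begin{align*}
&\psi=\Psi, && P\leq|\nabla\psi|\leq2P, && \mu_\psi\geq PhT^{-1/20} &&\text{on }Q,\\
&\psi\leq\Psi, && |\nabla^2\psi|\leq Ph, && |\nabla^3\psi|\leq Ph/\ell &&\text{on }3Q.
\end{align*}
\end{definition}

A block remains a block if $T$ is increased, or if $\Psi$ is raised outside $Q$.

\begin{lemma}\label{lem:refine}
Let $T_0$ be large and let $Q$ be a block of type $T\geq T_0$. One can add to $\psi$ and $\Psi$ a nonnegative function supported inside $Q$, and divide $Q$ into equal cubes, its \emph{children}, whose number is divisible by $1000$, so that the following holds for the new function $\psi'$.
\begin{itemize}
\item[(i)] Every child is a block of type $T^{26}$, with $3\leq\ell/\ell'\leq T^2$ and $P/2\leq P'\leq3P$.
\item[(ii)] At least $99.9\%$ of the children are blocks of type $\max(T^{4/5},T_0)$.
\item[(iii)] $\log(|\nabla\psi'|/|\nabla\psi|)$ is at least $-CT^{-1.5}$ on $Q$, and at least $cT^{-1.4}$ on $60\%$ of the children.
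\end{itemize}
\end{lemma}

\begin{proof}
Fix a smooth $1$-periodic $G\geq0$ with $G''=1$ outside an interval of length $10^{-4}$ in each period. We may assume that $|G'|\geq1/10$ on $70\%$ of the period.

Divide $Q$ into cubes of side $s$, where $\frac12T^{-1.1}\leq hs\leq T^{-1.1}$. Note that $s/\ell\leq T^{-0.1}$. Put
$$\beta=T^{-0.7},\qquad d=T^{-0.8}s,\qquad H=\beta/d\asymp hT^{1.2}.$$
Consider one of these cubes. At its center let $\nu_0$ be the direction of $\nabla\psi$, and let $e_0$ realize the margin. Since $n\geq3$, there is a linear function $y$ of the coordinates such that, at the center, $|dy|=1$ and $dy(\nu_0)=dy(e_0)=0$. Let $\chi$ be a rescaled copy of a fixed cutoff, supported inside the cube and equal to $1$ outside a fraction $10^{-4}$ of it. On this cube put
$$\psi'=\psi+P\beta d\,\chi\,G(y/d).$$
Then
\begin{align}
\nabla\psi'&=\nabla\psi+P\beta\bigl(\chi G'\nabla y+O(T^{-0.8})\bigr),\label{eq:grad}\\
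\nabla^2\psi'&=\nabla^2\psi+PH\bigl(\chi G''dy^2+\omega\cdot dy+O(T^{-1.6})\bigr)+O(P\beta),\label{eq:hess}
\end{align}
where $\omega=O(T^{-0.8})$ is a one-form. Also $|\nabla^2\psi'|\leq CPH$ and $|\nabla^3\psi'|\leq CPH/d$ on $3Q$.

On the small cube, the direction of $\nabla\psi$ differs from $\nu_0$ by $O(hs)=O(T^{-1.1})$. Hence \eqref{eq:grad} gives
\begin{equation}\label{eq:slope}
|\nabla\psi'|^2=|\nabla\psi|^2+P^2\beta^2\chi^2G'^2|\nabla y|^2+O(P^2T^{-1.5}).
\end{equation}
The direction $\nu'$ of $\nabla\psi'$ is $\nu_0+O(\beta)$. Choose a unit vector $e'\perp\nu'$ with $e'=e_0+O(\beta)$. Since $dy(\nu')$ and $dy(e')$ are $O(\beta)$, the new terms in \eqref{eq:hess} contribute $O(PH\beta^2)=O(PhT^{-0.2})$ on these vectors. The term $\nabla^2\psi$ contributes the margin at the center, up to $O(Ph(s/\ell+\beta))=O(PhT^{-0.1})$. Therefore
\begin{equation}\label{eq:bad}
\mu_{\psi'}\geq\tfrac12PhT^{-1/20}\geq cPHT^{-1.25}\quad\text{on }Q.
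\end{equation}
Where $\chi=1$ and $G''=1$, we use instead a vector $e$ close to $\nabla y$, and obtain
\begin{equation}\label{eq:good}
\mu_{\psi'}\geq PH/3.
\end{equation}

Take children of side $\ell'\asymp\kappa d$, with $\kappa$ a small constant. Put $h'=CH$, and let $P'$ be the minimum of $|\nabla\psi'|$ on the child. Then $h'\ell'\asymp\beta$ lies in $[T^{-0.8},1]$, and \eqref{eq:bad} gives (i). Since $d\ll s$, the values of $y/d$ modulo $1$ are nearly equidistributed in each small cube. So \eqref{eq:good} gives (ii), and \eqref{eq:slope} gives (iii).
\end{proof}

\subsection{Descending to the Wavelength}\label{sec:descent}

\step{1} Assign \emph{rank} $j$ to blocks of type $T_j=T_0^{(5/4)^j}$. When a block of rank $j$ is refined, we give rank $j+15$ to exactly $0.1\%$ of its children, and rank $\max(j-1,0)$ to the others. This is permitted by Lemma~\ref{lem:refine}, since $26<(5/4)^{15}<29$. Among the latter we mark as \emph{steep} exactly half of all the children, choosing them with the gain in (iii).

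Refine indefinitely, and follow the blocks which contain a uniformly random point. Their ranks perform a reflected random walk with independent steps. At a positive rank, the expectation of $(5/4)^j$ is multiplied at each step by at most $0.8+0.029<5/6$. Hence the walk returns to rank $0$, and the expected sum of $(5/4)^j$ over an excursion from $0$ is less than $2$. In particular, an excursion has fewer than $2$ steps on average.

Let $Y_r$ be the sum of $2\log T_j$ over the steps of the $r$-th excursion. The $Y_r$ are independent, identically distributed and integrable. During this excursion $\log(1/\ell)$ increases by at least $1$ and at most $Y_r$.

\step{2} The first step of an excursion is steep with probability $1/2$. By (iii), the increments of $\log|\nabla\psi|$ over the excursions dominate independent, identically distributed variables of mean at least
$$\tfrac12cT_0^{-1.4}-2CT_0^{-1.5}.$$
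We fix $T_0$ so large that this is positive. By the law of large numbers, almost surely $\log P$ grows at least linearly in $r$, the quantity $\log(1/\ell)$ is comparable to $r$, and $Y_r=o(r)$. Consequently there is $\gamma\in(0,1/10)$ such that, with probability tending to $1$ as $c_0\to0$, all blocks containing the point satisfy
\begin{equation}\label{eq:typical}
P\geq c_0\ell^{-3\gamma},\qquad T\leq c_0^{-1}\ell^{-\gamma/1000}.
\end{equation}

\step{3} Cover $M\setminus\{|t|\leq2\delta\}$, up to volume $\eps/10$, by finitely many disjoint small cubes on each of which $\Phi$ coincides with one of the $\Phi_i$ up to a constant. By \eqref{eq:strict} they are blocks of some rank. Choose $c_0$ so that they satisfy \eqref{eq:typical}, and so that the exceptional set of Step~2 has volume less than $\eps/10$.

Let $L\geq1$ be a constant, to be chosen later. Refine each block until either $\ell\leq L/k$ or \eqref{eq:typical} fails. The parent of a terminal block satisfies \eqref{eq:typical} and has side greater than $1/k$. So for large $k$ every terminal block satisfies
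$$P\geq c_0/2,\qquad \ell\geq k^{-3/2},\qquad kP\ell\geq k^{2\gamma},\qquad T\leq k^{\gamma/30}.$$
Also $P\ell\leq C$, since $P\ell$ does not increase under refinement, and $\mu_\psi\geq T^{-21/20}P/\ell$. This gives Proposition~\ref{prop:height}(a) on the terminal blocks, with a ball of radius comparable to $\ell$. At the remaining points of $M'$ it holds with $\psi=\Phi_i+\mathrm{const}$ and a fixed $\ell$.

\step{4} Consider the excursion during which $\log(1/\ell)$ first reaches $\log(k/L)$. The starting values of different excursions are at least $1$ apart. Hence the probability that this excursion has $Y_r>V$ is at most
$$\sum_{i\geq0}\mathrm{Prob}\bigl(Y_1\geq\max(V,i)\bigr).$$
This tends to $0$ as $V\to\infty$, uniformly in $k$ and $L$. Thus there is $V\geq\log T_0$, independent of $L$, such that for large $k$ the manifold is covered, up to volume $9\eps/10$, by terminal blocks of type $e^V$ with
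\begin{equation}\label{eq:ripe}
e^{-V}L/k\leq\ell\leq L/k,\qquad P\geq c_0(k/L)^{3\gamma}.
\end{equation}

\subsection{The Basins}
In this subsection, \emph{controlled} means bounded above and below by positive constants which do not depend on $P$ and $\ell$.

\begin{lemma}\label{lem:basin}
There is $\alpha>0$ with the following property. Let $\eps'>0$, and let $Q$ be a block of rank $0$ with $P$ large and $\ell$ small in terms of $\eps'$. One can raise $\Psi$ inside $Q$ and choose an open set $\cO\subset Q$ and a level $p>\min_Q\psi$ so that, for a controlled $\sigma>0$:
\begin{itemize}
\item[(i)] Each $x\in Q$ has a smooth $\tilde\psi\leq\Psi$ on $B(x,\sigma\ell)$ with $\tilde\psi(x)=\Psi(x)$, such that $|\nabla\tilde\psi(x)|/P$ and $\ell\mu_{\tilde\psi}(x)/P$ are controlled, and $|\nabla^j\tilde\psi|\leq P\ell^{1-j}/\sigma$ for $j=2,3$.
\item[(ii)] $\Psi\geq p+\sigma P\ell$ within distance $\sigma\ell$ of $\partial\cO$.
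\item[(iii)] Up to a fraction $\eps'$, $Q$ is divided into cubes of controlled relative size, which are of two kinds. The \emph{wet} cubes lie in $\cO$, satisfy $\Psi\leq p-\sigma P\ell$, and fill a fraction at least $\alpha$ of $Q$. The \emph{dry} cubes are blocks with controlled type and controlled $P'/P$, and each of them either misses $\cO$ or satisfies $\Psi\geq p+\sigma P\ell$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $x_0$ be the center of $Q$ and $P_0=|\nabla\psi(x_0)|$. Use affine coordinates $x$, centered and orthonormal at $x_0$, with unit of length $\ell$ and with the first axis along $\nabla\psi(x_0)$. Let $\chi\geq0$ be a fixed cutoff supported inside $Q$ and equal to $1$ near $0$. Put
$$\psi_1=\psi+\eta P_0\ell\,\chi(x)\sqrt{|x|^2+a^2}.$$
The square root is convex. So, uniformly in $0<a<1$, the added term has gradient $O(\eta P)$ and Hessian at least $-C\eta P/\ell$. Since $\mu_\psi\geq T_0^{-2}P/\ell$, we can fix $\eta<1/10$ so small that $|\nabla\psi_1|\geq P/2$ and $\mu_{\psi_1}\geq cP/\ell$ on $Q$.

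Put $X=x/a$, and measure heights from $\psi(x_0)$ in units of $aP_0\ell$. Let $R=200/\eta^2$. Fix $a$ so small that
$$\bigl|\psi_1-X_1-\eta\sqrt{|X|^2+1}\bigr|\leq1/100\qquad\text{for }|X|\leq R .$$
Write $X=(Z,X')\in\RR^2\times\RR^{n-2}$. For $s_1,s_2\in[0,1/10]$ put
\begin{gather*}
W=X_1+\tfrac\eta2X_3+6|Z|^{1/2}-1+s_1,\\
\cO=\{|Z|<1,\ |X'|<3/\eta\},\qquad p=1+s_2 .
\end{gather*}
Redefine $\Psi$ as $\max(\psi_1,W)$ on $\{|X|\leq R\}$, and as $\psi_1$ on the rest of $Q$. In this ball, $W\leq\psi_1-1/4$ where $|X|=R$ and where $|Z|\leq1/100$. So $\Psi$ is continuous, and $W$ matters only where it is smooth.

The gradient of $W$ in $X$ has length at least $\eta/2$. The extreme eigenvalues of its Euclidean Hessian are $3|Z|^{-3/2}$ and $-\frac32|Z|^{-3/2}$. On any plane which contains the top eigenvector, the trace of the Hessian is at least their sum, which is positive. Take such a plane through $\nabla W$. As $P\to\infty$ and $\ell\to0$, both weights in the margin tend to $1/2$ and the rescaled metric becomes Euclidean. Hence $W$ has margin at least $cP/\ell$. This proves (i), with $\tilde\psi=\psi_1$ or $W$.

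On the side $|Z|=1$ of $\cO$ we have $W\geq5/2$. On the part $|X'|=3/\eta$ of its boundary we have $\psi_1\geq1.99$. This proves (ii). For $|X|\leq1/100$ we have $\Psi\leq1/2$.

By Fubini's theorem, given $\omega>0$ we can choose $s_1$ and then $s_2$ so that the subset of $\{|X|\leq R\}$ on which $|W-\psi_1|<2\omega$ or $|\Psi-p|<2\omega$ has measure $O(\omega)$. Divide $Q$ into cubes so small that $\psi_1$ and $W$ oscillate by less than $\omega/2$ on each tripled cube that meets this ball. Discard the cubes which meet $\{|X|\leq R\}$ at a point where $|W-\psi_1|<\omega$ or $|\Psi-p|<\omega$. For small $\omega$ these fill less than $\eps'$. Each remaining cube is wet, or is dry with the function $\psi_1$ or $W$ and with $h'=C/\ell$. The cubes in $\{|X|\leq1/100\}$ are wet. Since $a$ does not depend on $\eps'$, neither does $\alpha$.
\end{proof}

\begin{proof}[End of the proof of Proposition~\ref{prop:height}]
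Take a block satisfying \eqref{eq:ripe}. Refine it until rank $0$ is reached, abandoning the descendants which have not reached it after a bounded number of steps. By Step~1 of \S\ref{sec:descent}, these fill as small a fraction as we wish. Apply Lemma~\ref{lem:basin} to each descendant of rank $0$, and declare the wet cubes to be windows. Repeat the whole procedure in the dry cubes.

Each round multiplies the volume still to be treated by at most $1-\alpha$. So after a bounded number of rounds the windows fill all but an arbitrarily small prescribed fraction of the block. The number of rounds and all the constants involved depend on $\eps$ and $V$, but not on $L$ or $k$. Lemma~\ref{lem:basin} applies in every round once $k$ is large, by \eqref{eq:ripe}.

The windows thus have side at least $\sigma\ell$, for some $\sigma>0$ independent of $L$. We choose $L$ so that $\sigma e^{-V}L\geq L_0$. All the gaps in height are at least $\sigma P\ell\geq k^{2\gamma-1}$. A new basin lies in a dry cube of each earlier round, and has a level above the minimum of $\Psi$ there. Hence it is higher, by such a gap, than every earlier basin that it meets. The windows are never touched again, and $\Psi$ is never lowered. This gives (b) and (c). Property (a) persists by Lemma~\ref{lem:basin}(i), since $kP\ell\geq k^{2\gamma}$. Finally, all gradients are $O(k^{3/2})$, which gives the Lipschitz bound.
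\end{proof}

\section{From the Height Function to an Eigenfunction}\label{sec:eigen}

\begin{proposition}\label{prop:eigen}
Let $g\in\cG$, and let a pattern and $\eps>0$ be given. Every $C^\infty$-neighborhood of $g$ contains a metric $g'\in\cG$ which has an eigenfunction with arbitrarily large eigenvalue and with the copies required in Theorem~\ref{thm:pattern}. Its gradient does not vanish on the boundaries of these copies.
\end{proposition}

We apply Proposition~\ref{prop:height} with a smaller $\eps$, and with $L_0$ much larger than $\Lambda/\eps$. Fix a large integer $J$. Below, $k$ is large in terms of $J$, but \emph{exponents denoted by $C$, $C_i$ do not depend on $J$}.

\step{1} \emph{A mode near $\Sigma$.} For a large integer $m$, let $w>0$ be the first Dirichlet eigenfunction of
$$-f^{-1}(fw')'+m^2f^{-2}w=k^2w\quad\text{on }(-2\delta,2\delta),\qquad w(0)=1 .$$
This defines our frequency $k$, and $k/m\to1/f(0)$. The function $w$ is even. It decreases in $|t|$, because $(fw')'$ changes sign once on $(0,2\delta)$. On $[0,2\delta)$, the function $q=-w'/(kw)\geq0$ satisfies
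$$q'=k\bigl(q^2-S'^2+o(1)\bigr)-qf'/f .$$
If $q$ exceeded $S'$ by a fixed amount at some point, it would blow up within a distance $O(1/k)$. If it fell short by a fixed amount, it would become negative. Hence $q\to S'$ and $k^{-1}\log w\to-S$ locally uniformly. By the equation, $|w^{(j)}|\leq C_jk^jw$ for $|t|\leq3\delta/2$.

Put $u_0=\chi(t)w(t)\cos m\theta$, where $\chi=1$ for $|t|\leq5\delta/4$ and $\chi=0$ for $|t|\geq3\delta/2$. It solves $(\Delta+k^2)u_0=0$ where $\chi=1$. By \eqref{eq:cross}, $w\leq e^{-ck}e^{k\Psi}$ where $\chi$ varies.

\step{2} \emph{Solutions in the basins.} Repeat the pattern with period $\Lambda$, and take a ball $B\subset\RR^n$ centered at $0$, of radius much larger than the constant $C$ of Proposition~\ref{prop:height}. We may assume that $1$ is not a Dirichlet eigenvalue of $B$. Lemma~\ref{lem:runge} below gives an entire solution of $\Delta v+v=0$, with $0$ as a regular value, which has a nodal domain as close as we wish to each cell in $B$.

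For each basin, take normal coordinates at one of its points and dilate them by $k$. Solving the Dirichlet problem on $B$ with the boundary values of $v$, we obtain a solution $v_\cO$ of $(\Delta+k^2)v_\cO=0$ near $\overline\cO$. In these coordinates $v_\cO\to v$ smoothly, uniformly over the basins. Put
$$u_\cO=\chi_\cO\,e^{kp(\cO)}v_\cO ,$$
where $\chi_\cO$ is supported in $\cO$ and varies only within distance $1/(Ck)$ of $\partial\cO$. There $e^{kp(\cO)}\leq e^{-k^\gamma}e^{k\Psi}$, by (b).

\step{3} \emph{Waves.} For each $x\in M'$ there are complex functions $U_{x,1},\dots,U_{x,n}$, supported within distance $o(1)$ of $x$, such that for $j\leq J$
\begin{equation}\label{eq:wave}
|\nabla^jU_{x,l}|\leq C_Jk^{3j}e^{k\Psi},\qquad |\nabla^j(\Delta+k^2)U_{x,l}|\leq k^{-J-11n}e^{k\Psi}.
\end{equation}
Moreover, at each point within distance $k^{-10}$ of $x$, the map which sends $c\in\CC^n$ to the value and gradient of $\mathrm{Re}\sum_l c_lU_{x,l}$ has a right inverse of norm $O(k^3e^{-k\Psi(x)})$.

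\begin{proof}
Take $\psi,\ell,P,N$ from (a), and normal coordinates $y$ at $x$. Let $e$ realize $\mu=\mu_\psi(x)$. Put $\tilde P=\sqrt{1+P^2}\asymp P$ and $\zeta=k(P\nu+i\tilde Pe)$, so that $\zeta\cdot\zeta=-k^2$.

The matrix $B_0=\nabla^2\psi(x)-\mu I$ satisfies $P^2B_0(\nu,\nu)+\tilde P^2B_0(e,e)=0$. Hence there is a real symmetric matrix $B_1=O(P/\ell)$ with
$$B_1e=(P/\tilde P)B_0\nu,\qquad B_1\nu=-(\tilde P/P)B_0e,$$
that is, $(B_0+iB_1)\zeta=0$. Put
$$\phi=k\Psi(x)+\zeta\cdot y+\tfrac k2(B_0+iB_1)y\cdot y,\qquad \varrho=\ell N^{-2/5},\qquad z=y/\varrho.$$
For $|z|\leq1$, Taylor's formula and $\psi\leq\Psi$ give
\begin{equation}\label{eq:decay}
\mathrm{Re}\,\phi\leq k\Psi-\tfrac12N^{1/10}|z|^2+O(N^{-1/5}).
\end{equation}
The function $g(\nabla\phi,\nabla\phi)+k^2$ vanishes to second order at $0$, and is $O(k^2P^2\varrho^2/\ell^2)$ for $|z|\leq1$. Therefore
$$\frac{\varrho}{2|\zeta|}\,e^{-\phi}(\Delta+k^2)e^{\phi}=\frac{\zeta}{|\zeta|}\cdot\partial_z+\mathcal E ,$$
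where $\mathcal E$ is a second order operator whose coefficients, with all their $z$-derivatives, are $O(N^{-1/5})$.

Let $\mathcal E'$ be obtained from $\mathcal E$ by replacing the coefficients of $\Delta$ by their Taylor polynomials of high degree. Since $\varrho\leq N^{-2/5}$, the error is smaller than any prescribed power of $N$. On polynomials of bounded degree, $(\zeta/|\zeta|)\cdot\partial_z$ has a uniformly bounded right inverse $\mathcal I$, given by integration.

Let $a_1^0=1$, and let $a^0_2,\dots,a^0_n$ be an orthonormal basis of the complex linear forms in $z$ which vanish on $\zeta$. Put
$$a_l=\sum_{r=0}^{J'}(-\mathcal I\mathcal E')^ra^0_l=a_l^0+O(N^{-1/5}),\qquad U_{x,l}=\chi(z)a_le^\phi ,$$
where $\chi$ is supported in the unit ball and equals $1$ for $|z|\leq1/2$. The polynomial $a_l$ solves the conjugated equation up to a power of $N$ which is as small as we wish. The error from $\chi$ is exponentially small, by \eqref{eq:decay}. Each derivative costs a factor $O(kP)=O(k^3)$. Since $N\geq k^\gamma$, we obtain \eqref{eq:wave}.

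At $x$, the function $U_{x,1}$ supplies the value. Every real linear form is the real part of a complex form of comparable norm which vanishes on $\zeta$, because $\tilde P\asymp P$. So the combinations which vanish at $x$ supply all real gradients, and the right inverse at $x$ has the stated bound. By \eqref{eq:wave}, moving the point by $k^{-10}$ changes the map by only $O(k^{-4}e^{k\Psi(x)})$.
\end{proof}

\step{4} \emph{An approximate eigenfunction without singular zeros.} Let $x$ run over a $k^{-10}$-net of $M'$ with $O(k^{10n})$ points. Let $c_{x,l}$ be independent and uniformly distributed in the unit disk. Put
\begin{align*}
u&=u_0+\sum_\cO u_\cO+\mathrm{Re}\sum_{x,l}c_{x,l}U_{x,l},\\
E&=e^{k\Psi}+w\,\mathbf 1_{\{|t|\leq3\delta/2\}}+\sum_\cO e^{kp(\cO)}\mathbf 1_\cO .
\end{align*}
The function $E$ varies by a bounded factor on balls of radius $k^{-10}$. With $r=(\Delta+k^2)u$, Steps 1--3 give
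\begin{equation}\label{eq:upper}
|\nabla^ju|\leq k^{C+3j}E,\qquad|\nabla^jr|\leq k^{-J}E,\qquad j\leq J.
\end{equation}
On $\{|t|\leq5\delta_1/2\}$ we have $u=u_0$ and $r=0$. We claim that, for some choice of the coefficients,
\begin{equation}\label{eq:lower}
|u|+|\nabla u|\geq k^{-C}E\quad\text{on }M.
\end{equation}

\begin{proof}
The random sum and its gradient are at most $k^{C_1}e^{k\Psi}$. Let
$$M_1=\{e^{k\Psi}\geq k^{-C_1-2}E\}.$$
By \eqref{eq:cross}, $M_1\subset M'$. Outside $M_1$, a single term $u_0$ or $u_\cO$ dominates all the others, by (b), and its cutoff equals $1$. The value and gradient of this term together have size at least $cE$, since $\cos m\theta$ and $v$ have no singular zeros. So \eqref{eq:lower} holds outside $M_1$.

Let $y\in M_1$. Condition on all the coefficients except those at the nearest point of the net. By Step~3,
$$\mathrm{Prob}\bigl(|u(y)|+|\nabla u(y)|\leq k^{-C}E(y)\bigr)\leq k^{(n+1)(C_2-C)} .$$
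Apply this on a $k^{-C-C_3}$-net of $M_1$, which has $O(k^{n(C+C_3)})$ points. For $C$ large, the sum of these probabilities tends to $0$. For $C_3$ large, \eqref{eq:upper} extends the lower bound from the net to $M_1$, with a larger exponent.
\end{proof}

\step{5} \emph{Correcting the metric.} Call a function \emph{negligible} if, for any given $j$, its $C^j$ norm is at most $k^{-j}$ once $J$ and $k$ are large enough. Put
$$q=\frac r{u^2+|\nabla u|^2},\qquad a=1-qu,\qquad \rho=1-k^{-2}\bigl(qu-\Div(q\nabla u)\bigr).$$
Then $\Div(a\nabla u)+k^2\rho u=0$. By \eqref{eq:upper} and \eqref{eq:lower}, $a-1$ and $\rho-1$ are negligible. They vanish where $r$ vanishes identically.

For a positive function $c$, the function $\vphi=u/c$ satisfies
$$\Div(ac^2\nabla\vphi)+k^2\rho_c\vphi=0,\qquad \rho_c=\rho c^2+k^{-2}c\Div(a\nabla c).$$
An equation $\Div(\mathbf A\nabla\vphi)+k^2\rho_c\vphi=0$, with $\mathbf A$ symmetric and positive, is the eigenvalue equation of the metric with inverse $\mathbf Ag^{-1}/\rho_c$, provided
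\begin{equation}\label{eq:det}
\det\mathbf A=\rho_c^{\,n-2}.
\end{equation}
For $\mathbf A=ac^2I$ this reads $\rho_c-(ac^2)^{n/(n-2)}=0$. The linearization in $c$ at $a=\rho=c=1$ is $k^{-2}\Delta-4/(n-2)$, whose inverse maps $H^s$ to $H^{s+2}$ with norm $O(k^2)$. The contraction principle therefore gives a solution with $c-1$ negligible, and it is smooth by elliptic regularity.

To keep the metric unchanged near $\Sigma$, replace $c$ by $1+\chi(c-1)$, where $\chi=0$ on $\{|t|\leq\delta_1\}$ and $\chi=1$ outside $\{|t|<2\delta_1\}$. Now \eqref{eq:det} fails only for $\delta_1<|t|<2\delta_1$, and only negligibly. There $u=u_0$, so $|\nabla\vphi|$ is bounded below by a constant times $kw$, by Step~1. Hence the orthogonal projection $\Pi$ onto $\nabla\vphi$ has derivatives bounded by powers of $k$. We take
$$\mathbf A=ac^2\bigl(\Pi+\kappa(I-\Pi)\bigr),$$
with the function $\kappa$ determined by \eqref{eq:det}. This does not change $\mathbf A\nabla\vphi$, and $\kappa-1$ is negligible.

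We have obtained a metric $g'$, arbitrarily close to $g$ and equal to it on $\{|t|\leq\delta_1\}$, for which $\vphi$ is an eigenfunction with eigenvalue $k^2$. In particular $g'\in\cG$.

\step{6} \emph{The nodal domains.} The functions $\vphi$ and $u$ have the same nodal domains. Consider a window in a basin $\cO$. By (b), (c) and \eqref{eq:wave}, on this window
$$e^{-kp(\cO)}u=v_\cO+O(k^Ce^{-k^\gamma})\quad\text{in }C^1 .$$
So, in the dilated coordinates, it tends to $v$ in $C^1$. Since $0$ is a regular value of $v$, each period cube inside the window contains an $\eps$-copy of each cell. These period cubes fill the window up to a fraction $O(\Lambda/L_0)$, and each has volume $(1+o(1))\Lambda^n/k^n$. As the windows cover almost all of $M$, Proposition~\ref{prop:eigen} follows.\qed

\section{Passing to a Single Metric}\label{sec:limit}
We prove Theorem~\ref{thm:pattern}.

\step{1} In Proposition~\ref{prop:eigen} we may assume that the eigenvalue is simple. Let $U$ be one of the copies, and let $\vphi'$ be another eigenfunction with the same eigenvalue. Suppose that $\nabla\vphi'$ is parallel to $\nabla\vphi$ along $\partial U$. Then $\vphi'$ is constant on the connected hypersurface $\partial U$. Green's formula gives $\int_{\partial U}\vphi'\,\partial_\nu\vphi=0$, so the constant is $0$. Since $\lambda=\lambda_1(U)$ is simple, $\vphi'$ is a multiple of $\vphi$ on $U$, and hence on $M$ by unique continuation.

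Thus, if $\lambda$ is multiple, there are $\vphi'$ and a point of $\partial U$ at which the two gradients are independent. Since $n\geq3$, there is a symmetric traceless endomorphism $B$, supported near this point, with
$$B\nabla\vphi=0,\qquad\int\langle B\nabla\vphi',\nabla\vphi'\rangle\neq0 .$$
The metrics with inverse $e^{sB}(g')^{-1}$ have the same volume form as $g'$, and retain $\vphi$ as an eigenfunction with eigenvalue $\lambda$. The first variation of the Dirichlet form is not zero on the eigenspace. So the multiplicity of $\lambda$ drops for small $s\neq0$. We repeat this finitely many times.

\step{2} A simple eigenvalue and its eigenfunction depend continuously on the metric. The gradient does not vanish on the boundaries of the copies, and the inequalities in Theorem~\ref{thm:pattern} are strict. Hence the conclusion for the given pattern and $\eps$ holds on a whole $C^\infty$-neighborhood of $g'$.

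\step{3} Call two patterns close if their sizes are close and one is carried to the other by a diffeomorphism $C^1$-close to the identity. Choose a sequence of patterns in which each member of a countable dense set occurs infinitely often. Start from $g_0$. At the $j$-th stage, apply Proposition~\ref{prop:eigen} to the $j$-th pattern, with $\eps=1/j$ and $\lambda>j$. This gives a metric $g_j\in\cG$. Choose a closed neighborhood of $g_j$ as in Step~2, contained in the previous one and of diameter less than $2^{-j}$ in a complete distance for the $C^\infty$ topology. The limit of the $g_j$ lies in all these neighborhoods, and is the required metric.\qed

\section{Cells in Euclidean Space}\label{sec:cells}

\subsection{Cells as Nodal Domains}
The following lemma is essentially known \cite{EP,CS}.

\begin{lemma}\label{lem:runge}
Given finitely many cells with disjoint closures, there is an entire solution of $\Delta v+v=0$, with $0$ as a regular value, whose nodal domains include the images of the cells under diffeomorphisms arbitrarily $C^1$-close to the identity.
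\end{lemma}

\begin{proof}
After a small perturbation and dilation of each cell, its boundary is analytic. Its first eigenfunction then extends as a solution across the boundary, where its gradient does not vanish, by Hopf's lemma. The boundaries are connected and the closures are disjoint, so the union of slightly enlarged closed cells has connected complement.

By the Lax--Malgrange theorem \cite{Lax,Mal}, a solution near a compact set with connected complement is a uniform limit there of entire solutions. The convergence is $C^1$ in the interior, so a close approximant has the required nodal domains. By Sard's theorem, adding a generic small combination of $\cos x_1$ and $\sin x_1$ makes $0$ a regular value.
\end{proof}

\subsection{Thin Cells}

\begin{lemma}\label{lem:thin}
Let $\Omega\subset\RR^n$, $n\geq3$, be a bounded domain with $\lambda_1(\Omega)<1$, and let $\eps>0$. There is a cell $D$ with $\overline D\subset\Omega$, of inner radius less than $\eps$, and with $\Vol(\Omega\setminus D)<\eps$.
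\end{lemma}

\begin{proof}
Choose a smooth domain $D_0$ with $\overline{D_0}\subset\Omega$, $\lambda_1(D_0)<1$ and $\Vol(\Omega\setminus D_0)<\eps/2$. Curves have zero capacity, so by drilling thin tubes we may assume that $\partial D_0$ is connected.

Take a grid of small mesh $\eta$. Walking around a spanning tree of the grid, draw an arc which starts on $\partial D_0$ and visits every grid cube at distance more than $C\eta$ from $\partial D_0$. We can do this so that, for small $\kappa$, the $\kappa\eta$-neighborhood of the arc is an embedded tube of volume $O(\kappa^{n-1})$. Fix $\kappa$ so that this is less than $\eps/2$. For $0<r\leq\kappa\eta$, remove from $D_0$ the $r$-neighborhood of the arc and round the corners. This gives a continuous family of smooth domains $D_r$ with connected boundary and inner radius $O(\eta)$.

The complement of $D_{\kappa\eta}$ occupies a fraction at least $c(\kappa)$ of every cube of side $C\eta$. By the Poincar\'e inequality for functions vanishing on a fixed fraction of a cube (see \cite{M1}), $\lambda_1(D_{\kappa\eta})\geq c'(\kappa)/\eta^2>1$ for small $\eta$. On the other hand, $\lambda_1(D_r)\to\lambda_1(D_0)<1$ as $r\to0$. Hence $\lambda_1(D_r)=1$ for some $r$.
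\end{proof}

\subsection{Proof of Theorems \ref{thm:thin} and \ref{thm:shape}}
We use the metric of Theorem~\ref{thm:pattern}.

\begin{proof}[Proof of Theorem~\ref{thm:thin}]
Let $\Lambda=4\sqrt n$, so that the cube $(0,\Lambda)^n$ has $\lambda_1<1$. Apply Lemma~\ref{lem:thin} to this cube, and Theorem~\ref{thm:pattern} to the resulting pattern of one cell. We obtain more than $(1-\eps)\Vol(M)\lambda^{n/2}/\Lambda^n$ nodal domains of inner radius less than $2\eps/\sqrt\lambda$. They cover $M$ up to volume $C\eps$. By \eqref{eq:FK}, there are at most $C\eps\lambda^{n/2}$ other nodal domains. Now let $\eps\to0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:shape}]
Place $\overline D$ inside a cube of side $\Lambda_0$, so large that the complement of $\overline D$ in the cube has $\lambda_1<1$. Stack $m^n$ such cubes into a cube of side $\Lambda=m\Lambda_0$. Apply Lemma~\ref{lem:thin} to the complement of the $m^n$ translates of $\overline D$ in this cube. We obtain a pattern which consists of these translates and one more cell, and which fills the cube up to volume $\eps$.

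Let $N_0$ be the least integer greater than $(1-\eps)\Vol(M)\lambda^{n/2}/\Lambda^n$. Theorem~\ref{thm:pattern} gives $m^nN_0$ $\eps$-copies of $D$ and $N_0$ $\eps$-copies of the extra cell. Together they cover $M$ up to volume $C\eps$, so by \eqref{eq:FK} there are at most $C\eps\lambda^{n/2}$ other nodal domains. Since $m^nN_0\geq(1-\eps)\Vol(M)\lambda^{n/2}/\Lambda_0^n$, the proportion of copies of $D$ tends to $1$ as $m\to\infty$ and $\eps\to0$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{Bu} N.~Burq, \emph{D\'ecroissance de l'\'energie locale de l'\'equation des ondes pour le probl\`eme ext\'erieur et absence de r\'esonance au voisinage du r\'eel}, Acta Math. \textbf{180} (1998).
\bibitem{CS} Y.~Canzani and P.~Sarnak, \emph{Topology and nesting of the zero set components of monochromatic random waves}, Comm. Pure Appl. Math. \textbf{72} (2019).
\bibitem{Ch} P.~Charron, \emph{Capacity estimates and improved lower bounds for the inner radius of nodal domains}, arXiv:2608.01345.
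\bibitem{CM} P.~Charron and D.~Mangoubi, \emph{The inner radius of nodal domains in high dimensions}, arXiv:2306.00159.
\bibitem{EP} A.~Enciso and D.~Peralta-Salas, \emph{Submanifolds that are level sets of solutions to a second-order elliptic PDE}, Adv. Math. \textbf{249} (2013).
\bibitem{JM} D.~Jakobson and D.~Mangoubi, \emph{Tubular neighborhoods of nodal sets and Diophantine approximation}, Amer. J. Math. \textbf{131} (2009).
\bibitem{Lax} P.~D.~Lax, \emph{A stability theorem for solutions of abstract differential equations, and its application to the study of the local behavior of solutions of elliptic equations}, Comm. Pure Appl. Math. \textbf{9} (1956).
\bibitem{Mal} B.~Malgrange, \emph{Existence et approximation des solutions des \'equations aux d\'eriv\'ees partielles et des \'equations de convolution}, Ann. Inst. Fourier \textbf{6} (1956).
\bibitem{M1} D.~Mangoubi, \emph{On the inner radius of nodal domains}, arXiv:math/0511329.
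\bibitem{M2} D.~Mangoubi, \emph{Local asymmetry and the inner radius of nodal domains}, arXiv:math/0703663.
\bibitem{OA2} OpenAI, \emph{Smooth counterexamples to Yau's nodal upper bound in dimensions three and four}, preprint, 2026, github.com/openai/math.
\bibitem{OA3} OpenAI, \emph{Power-law violations of Yau's nodal upper bound}, preprint, 2026, github.com/openai/math.
\bibitem{XYZ} L.~Xu, S.-T.~Yau and C.~Zhang, \emph{Nodal sets of Laplace eigenfunctions: sharp exponents in polynomial upper bounds for the Hausdorff measure}, arXiv:2612.37358.
\end{thebibliography}

\end{document}
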